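\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\mA{\mathbb{A}}\def\mD{\mathbb{D}}\def\mG{\mathbb{G}}\def\mS{\mathbb{S}}
\def\mT{\mathbb{T}}\def\mU{\mathbb{U}}\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}
\def\CA{\mathcal{A}}\def\CB{\mathcal{B}}\def\CE{\mathcal{E}}\def\CF{\mathcal{F}}
\def\CL{\mathcal{L}}\def\ga{\mathfrak{a}}\def\gp{\mathfrak{p}}
\def\GL{{\rm GL}}\def\Hom{{\rm Hom}}\def\End{{\rm End}}\def\Inn{{\rm Inn}}
\def\rK{{\rm K}}\def\rk{{\rm rk}}\def\bM{\overline{M}}\def\one{{\bf 1}}
\def\ot{\otimes}\def\ra{\rightarrow}

\begin{document}

\title{The homomorphisms of the Jacobian algebras $\mA_n$\\ and generators for their groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
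\maketitle

\begin{abstract}
Bavula proved that the group of automorphisms of the Jacobian algebra $\mA_n$ is $\mG_n=S_n\ltimes(\mT^n\times\Xi_n)\ltimes\Inn(\mA_n)$. We classify up to conjugacy {\em all} algebra homomorphisms
$$\mA_n\ra M_r(\mA_m),\qquad n,m,r\geq1,$$
in terms of systems of linear difference equations. They are all injective. The case $m=n$, $r=1$ shows that Bavula's formula describes all the endomorphisms of $\mA_n$, which answers a question of his. Every endomorphism of an algebra Morita equivalent to $\mA_n$ is also an automorphism, and the Picard and derived Picard groups of $\mA_n$ are found. We also make the factor $\Inn(\mA_n)$ explicit. For $n\geq2$,
$$\mG_n=\langle S_n,\mG_1,\omega_\theta\rangle,\qquad \mG_n/[\mG_n,\mG_n]\simeq(\Z/2\Z)^2\times K^*\times\Z^{(\Z)},$$
where $\omega_\theta$ is a single explicit inner automorphism.

{\em Key Words: Jacobian algebra, endomorphism, group of automorphisms, bimodule, difference module, Picard group, the group $\rK_1$.}

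{\em Mathematics subject classification 2020: 16W20, 16S32, 16D20, 16E20.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Preliminaries on the algebras $\mA_n$.
\item The action of the element $H$ on a bimodule.
\item Bimodules and difference modules.
\item The homomorphisms of the Jacobian algebras.
\item Generators for the group $\mG_n$.
\end{enumerate}
\end{abstract}

\section{Introduction}

In what follows, $K$ is a field of characteristic zero, $\N=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Algebras are associative $K$-algebras with $1$, homomorphisms preserve $1$ unless we say otherwise, and $K$ acts centrally on bimodules. We put $P_n=K[x_1,\ldots,x_n]$, $\partial_i=\partial/\partial x_i$ and $H_i=\partial_ix_i\in\End_K(P_n)$.

\medskip
{\it Definition}, \cite{Jac}. The operators $x_i$, $\partial_i$, $H_i^{-1}$ $(i\in[n])$ generate a subalgebra $\mA_n$ of $\End_K(P_n)$, the {\em Jacobian algebra}. Another generating set is $x_i$, $y_i:=H_i^{-1}\partial_i$, $H_i^{\pm1}$.
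\medskip

Let $\mG_n$ be the group of automorphisms of $\mA_n$. The main theorem of Bavula's paper \cite{Aut} (Theorem 7.7 there) is
\begin{equation}\label{Bav}
\mG_n=S_n\ltimes(\mT^n\times\Xi_n)\ltimes\Inn(\mA_n).
\end{equation}
Here $S_n$ permutes the variables, and $\mT^n\times\Xi_n\simeq K^{*n}\times\Z^n$ consists of the automorphisms $x_i\mapsto\lambda_ix_iH_i^{\alpha_i}$, $H_i\mapsto H_i$. Two things are left open in \cite{Aut}. First, it is asked there whether every endomorphism of $\mA_n$ is injective, or even bijective. The partial results obtained are injectivity for $n=1$ and the fact that no proper prime factor of $\mA_n$ embeds in $\mA_n$. Second, generators for $\mG_n$ are given only for $n=1$.

There are related results of Bavula for two subalgebras. Every endomorphism of the algebra $K\langle x,\partial,\int\rangle\subset\mA_1$ is an automorphism \cite{Dix}. For $\mS_n=K\langle x_i,y_i\rangle\subset\mA_n$, generators of the group of automorphisms are found in \cite{Sn}, and $\rK_1(\mS_n)\simeq K^*$ is proved in \cite{K1}.

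Our aim is to extend (\ref{Bav}) from automorphisms to arbitrary homomorphisms $\mA_n\ra M_r(\mA_m)$, and to settle both problems. Put
$$\CL_n=K[H_i,(H_i+j)^{-1}\mid i\in[n],\,j\in\Z],\qquad \CL_n^+=K[H_i,(H_i+j)^{-1}\mid i\in[n],\,j\in\N]\subset\mA_n,$$
and let $\tau_i$ be the shift $H_i\mapsto H_i+1$. A {\em cocycle} of size $r$ is a tuple $w=(w_1,\ldots,w_n)$ in $\GL_r(\CL_n)$ with $\tau_j(w_i)w_j=\tau_i(w_j)w_i$. These are the compatibility conditions for the difference equations $\tau_i(z)=w_iz$. The cocycles $(w_i)$ and $(\tau_i(g)w_ig^{-1})$, where $g\in\GL_r(\CL_n)$, are called {\em equivalent}. We shall see that a cocycle in $\GL_r(\CL_n^+)$ defines a homomorphism
$$\mu_w:\mA_n\ra M_r(\mA_n),\qquad x_i\mapsto x_iw_i,\quad y_i\mapsto w_i^{-1}y_i,\quad H_i\mapsto H_i.$$
\begin{itemize}
\item (Theorem \ref{square}) {\em Every homomorphism $\mA_n\ra M_r(\mA_n)$ is conjugate to a block diagonal one, $\bigoplus_{\pi\in S_n}\pi\mu_{w(\pi)}$. The cocycles $w(\pi)$ are unique up to equivalence.}
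\item (Theorem \ref{equiv}, Theorem \ref{homs}) {\em For all $n,m,r$, the homomorphisms $\mA_n\ra M_r(\mA_m)$ are classified up to conjugacy by families of difference modules over $\CL_n\ot\mA_{m-n}$, indexed by the injections $[n]\ra[m]$. They exist iff $n\leq m$, and all of them are injective.}
\item (Corollary \ref{endo}) {\em Every endomorphism of $\mA_n$, or of an algebra Morita equivalent to $\mA_n$, is an automorphism.}
\item (Corollary \ref{pic}) ${\rm Pic}(\mA_n)\simeq S_n\ltimes(\mT^n\times\Xi_n)$ {\em and} ${\rm DPic}(\mA_n)\simeq\Z\times{\rm Pic}(\mA_n)$.
\end{itemize}
The proofs of these results do not use (\ref{Bav}), which is recovered from the case $r=1$ of the first one. The remaining results concern the last factor of (\ref{Bav}). Write $\omega_u(a)=uau^{-1}$ and
$$\theta=\big(1+(y_2-1)(1-x_1y_1)\big)\big(1+(x_1-1)(1-x_2y_2)\big).$$
This unit is taken from \cite{Sn}.
\begin{itemize}
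\item (Theorem \ref{gens}) {\em For $n\geq2$, the group $\mG_n$ is generated by $S_n$, $\mG_1$ and $\omega_\theta$, and $\omega_\theta$ cannot be omitted. Its abelianization is $(\Z/2\Z)^2\times K^*\times\Z^{(\Z)}$.}
\end{itemize}

Here is the structure of the proof of the classification. A homomorphism is regarded as a bimodule $M$ that is finitely generated and projective on the right. We compare the left action $t$ of $H_i$ with the right actions $h_1,\ldots,h_m$ of $H_1,\ldots,H_m$. Since $t+j$ is invertible for infinitely many $j$, generic freeness forces an algebraic relation between $t$ and the $h_k$. Its irreducible factors turn out to be linear, and only the factors $t-h_k-c$ with $c\in\Z$ matter. This splits $M/\ga_nM$, where $\ga_n$ is the maximal ideal of $\mA_n$, and a lifting lemma transfers the splitting to $M$.

Section \ref{PRE} contains notation and results on the groups $\rK_0$ and $\rK_1$. The relation between $t$ and the $h_k$ is found in Section \ref{ACT}. The bimodules are classified in Section \ref{BIM}, and the homomorphisms in Section \ref{HOM}. In Section \ref{GEN} we obtain a normal form for the units congruent to $1$ modulo $\ga_n$ (Theorem \ref{units}), and from it the generators of $\mG_n$.

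\section{Preliminaries on the algebras $\mA_n$}\label{PRE}

We first recall some facts from \cite{Jac} and \cite[Section 3]{Aut}, and then prove three auxiliary results. The action of $\mA_n$ on $P_n$ is denoted by $*$.

For $n=1$ we omit subscripts. Then $H*x^j=(j+1)x^j$, $y*x^{j+1}=x^j$, $y*1=0$, and
$$yx=1,\qquad Hx=x(H+1),\qquad Hy=y(H-1).$$
The elements $E_{kl}=x^k(1-xy)y^l$ are matrix units and span an ideal $F\simeq M_\infty(K)$. Put
$$q_d=x^dy^d=1-E_{00}-\cdots-E_{d-1,d-1}.$$
The elements $H+j$ $(j\geq0)$ and $H-j+E_{j-1,j-1}$ $(j\geq1)$ are units. Let $\mD_1$ be the algebra of operators $f(H)$, where the function $f:\{1,2,\ldots\}\ra K$ agrees with an element of $\CL_1$ for large arguments. Then $\mA_1=\bigoplus_{j\in\Z}v_j\mD_1$, where $v_j=x^j$ and $v_{-j}=y^j$ for $j\geq0$.

In general, $\mA_n=\mA_1^{\ot n}=\bigoplus_{\beta\in\Z^n}v_\beta\mD_n$ with $\mD_n=\mD_1^{\ot n}$. An argument $(i)$, as in $F(i)$ or $q_d(i)$, refers to the $i$th tensor factor. The ideal $\gp_i$ generated by $F(i)$ consists of the elements $a$ with $aq_d(i)=0$ for $d\gg0$. Let $\ga_n=\gp_1+\cdots+\gp_n$. The factor algebra
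$$\CA_n=\mA_n/\ga_n=\bigoplus_{\beta\in\Z^n}x^\beta\CL_n,\qquad fx_i=x_i\tau_i(f)\quad(f\in\CL_n),$$
is a skew Laurent polynomial algebra. It is a simple Noetherian domain.

For $I\subseteq[n]$, let $CI$ be the complement of $I$. We write $\mA_I$, $\CA_I$, $\CL_I$, $F_I$, $P_I$ for the tensor products over $i\in I$; they equal $K$ when $I=\emptyset$. We write $i$ for $\{i\}$. The ideals $\ga_{n,s}=\sum_{|I|=s}F_I\ot\mA_{CI}$ descend from $\ga_{n,0}=\mA_n$ and $\ga_{n,1}=\ga_n$ to $\ga_{n,n+1}=0$, and
\begin{equation}\label{layers}
\ga_{n,s}/\ga_{n,s+1}=\bigoplus_{|I|=s}F_I\ot\CA_{CI}.
\end{equation}

\begin{lemma}\label{div}
Let $a\in\mA_m$ and $k\in[m]$. Let $\Delta$ be a product of distinct elements of the form $H_k-H_l-c$, where $l\neq k$ and $c\in\Z$.
\begin{enumerate}
\item If there is an infinite set $S\subseteq\N$ such that $a*x^\alpha=0$ whenever $\alpha_k\in S$, then $a\in\gp_k$.
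\item If $a\Delta=0$, then $a\in\gp_k$.
\item If $a*x^\alpha=0$ whenever $\Delta*x^\alpha=0$, then $aq_d(k)\in\mA_m\Delta$ for $d\gg0$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Expanding $a$ in a basis of $\mA_{Ck}$ reduces the statement to $m=1$. There it holds because a rational function with infinitely many zeros is zero.

2. The algebra $\mA_m/\gp_k$ is a free right module over a central localization of $\mA_{Ck}[H_k]$, and $\Delta$ is monic in $H_k$.

3. Write $a=\sum v_\beta f_\beta$ with $f_\beta\in\mD_m$. Replacing $f_\beta$ by $v_{-\beta}v_\beta f_\beta$, we may assume that $f_\beta$ kills every monomial killed by $v_\beta$. Then each $f_\beta$ satisfies the hypothesis. So let $a\in\mD_m$, viewed as a function on $\{1,2,\ldots\}^m$.

For a large $b$, divide this set into finitely many cells, in which each coordinate is either fixed at a value $\leq b$ or runs through all values $>b$. On a cell, $a=f_1/f_2$, where $f_1,f_2$ are polynomials in the running coordinates and $f_2$ is a product of factors $H_i-j$ with integers $j\leq b$. Take a cell in which $H_k$ is running. On it $\Delta=\Delta'\Delta''$, where $\Delta'$ collects the factors with $H_l$ running and $\Delta''$ is a product of factors $H_k-j$, $j\in\Z$. The points of the cell are Zariski dense in each hyperplane of $\Delta'$, so $\Delta'$ divides $f_1$. For $d\gg0$, consider the function equal to $(f_1/\Delta')/(f_2\Delta'')$ on the part $H_k>d$ of the cell, and to zero elsewhere. It lies in $\mD_m$. The sum $f$ of these functions satisfies $f\Delta=aq_d(k)$. $\Box$

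\medskip
{\bf The groups $\rK_0(\CA_n)$ and $\rK_1(\CA_n)$}. We use the following standard facts. A polynomial algebra over $K$ has $\rK_0=\Z$ and $\rK_1=K^*$ \cite{Bass}. Let $R$ be a Noetherian ring of finite global dimension, and consider one of two situations:
\begin{itemize}
\item $R$ is commutative, $f\in R$ is a non-zero-divisor, $R''=R/(f)$ is regular, and $R'=R[f^{-1}]$;
\item $R'=R[f^{\pm1};\sigma]$ is a skew Laurent extension, and $R''=R$.
\end{itemize}
Then $\rK_0(R)\ra\rK_0(R')$ is onto, and there is an exact sequence $\rK_1(R)\ra\rK_1(R')\ra\rK_0(R'')$ in which $[f]\mapsto\pm[R'']$. See \cite{Bass} for the first situation and \cite{FH} for the second.

\begin{lemma}\label{K01}
Finitely generated projective $\CA_n$-modules are stably free. Each element of $\rK_1(\CA_n)$ is the class of a unique monomial $\lambda H^\alpha x^\beta$, where $\lambda\in K^*$ and $\alpha,\beta\in\Z^n$.
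\end{lemma}

{\it Proof}. Starting from $K[H_1,\ldots,H_n]$, invert the elements $H_i+j$ one at a time. Each ring $R''$ that occurs is a localization of a polynomial algebra, so $\rK_0(R'')$ is generated by $[R'']$. In the limit, $\rK_0(\CL_n)$ is generated by $[\CL_n]$, and $\rK_1(\CL_n)$ by $K^*$ and the $H_i+j$. Now adjoin $x_1^{\pm1},\ldots,x_n^{\pm1}$ in turn. The group $\rK_0$ remains generated by the free module, and $\rK_1$ acquires the generators $x_i$. As $H_i+j$ is conjugate to $H_i$ in $\CA_n$, only uniqueness remains to be proved.

For $0\neq a=\sum f_\beta x^\beta\in\CA_n$, take the lexicographically largest $\beta$ with $f_\beta\neq0$. Let $\lambda H^\alpha$ be the ratio of the lexicographic leading terms of the numerator and denominator of $f_\beta$. Shifts preserve leading terms, so $a\mapsto(\lambda,\alpha,\beta)\in K^*\times\Z^{2n}$ is multiplicative. It extends to $Q^*$, where $Q$ is the skew field of fractions of $\CA_n$. Composing with the Dieudonn\'e determinant gives a homomorphism on $\rK_1(\CA_n)$ that separates the monomials. $\Box$

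\begin{proposition}\label{free}
Let $M$ be a finitely generated projective right $\mA_m$-module. Then $M$ is stably free. If $M/M\ga_m\simeq\CA_m^r$ with $r\geq1$, then $M\simeq\mA_m^r$.
\end{proposition}

{\it Proof}. We prove both statements for $B=\mA_a\ot\CA_b$ and its factor algebra $\CA_{a+b}$, for all $b$, by induction on $a$. By Lemma \ref{K01} the first follows from the second, which is trivial for $a=0$.

Write $B=\mA_1\ot R$ and $\gp=F\ot R$. By induction, $M/M\gp\simeq(B/\gp)^r$. Lift this isomorphism and its inverse to $g:M\ra B^r$ and $f:B^r\ra M$. Then $gf\in1+M_r(\gp)$, so $y^dgfx^d=1$ for $d\gg0$. Hence $M\simeq B^r\oplus X$, and $X=X\gp$ because $fx^d$ is bijective modulo $\gp$.

The right ideal $\gp$ is a direct sum of copies of $Z=E_{00}B$, so $X$ is a direct summand of a finite power of $Z$. We have $\End_B(Z)=R$, and finitely generated projective $R$-modules are stably free by induction. Thus $X\oplus Z^i\simeq Z^j$ for some $i,j$. Finally, $B=xB\oplus Z\simeq B\oplus Z$, so $M\simeq B^r\oplus Z^i\oplus X\simeq B^r\oplus Z^j\simeq B^r$. $\Box$

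\section{The action of the element $H$ on a bimodule}\label{ACT}

Let $\CB(n,m)$ be the category of $(\mA_n,\mA_m)$-bimodules that are finitely generated and projective as right modules. In this section $n=1$, and our goal is Proposition \ref{weights}.

On a bimodule, $t$ denotes left multiplication by $H$, and $h_k$ denotes right multiplication by $H_k$. These operators commute, and $t+j$ is bijective for all $j\in\N$. For $J\subseteq[m]$, we view $\CL_J$ as a localization of $K[h_J]=K[h_k\mid k\in J]$. The {\em translates} of a polynomial $f(t,h)$ are the polynomials $f(t,h+\beta)$, $\beta\in\Z^J$.

The first lemma is proved by the generic freeness argument of P.~Hall \cite{Hall}, applied in the manner of Quillen's lemma \cite{Qui}.

\begin{lemma}\label{hall}
An $(\mA_1,\CA_J)$-bimodule $N$ that is finitely generated on the right is a torsion $K[t,h_J]$-module.
\end{lemma}

{\it Proof}. Let $C=\CL_J[t]$, and let $g_1,\ldots,g_r$ generate $N$ on the right. The free commutative monoid $\Omega$ on $2|J|$ letters acts on $N$ through right multiplication by the $x_k^{\pm1}$. The elements $g_iw$, $w\in\Omega$, span $N$ over $C$. Well-order the pairs $(i,w)$ lexicographically. Let $I_{i,w}$ be the ideal of those elements of $C$ that send $g_iw$ into the $C$-span of the preceding elements. Then $N$ has a well-ordered filtration with factors $C/I_{i,w}$, and $I_{i,ww'}$ contains a translate of $I_{i,w}$.

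By Dickson's lemma, the set of pairs with $I_{i,w}\neq0$ has finitely many minimal elements under divisibility. So there is $0\neq f\in C$ such that every nonzero $I_{i,w}$ contains a translate of $f$. Choose $j\in\N$ such that $t+j$ does not divide $f$. Then it divides no translate of $f$. After localization at the prime ideal $(t+j)$, every factor of the filtration is zero or free, so $N_{(t+j)}$ is free. The non-unit $t+j$ acts bijectively on it. Hence $N_{(t+j)}=0$. $\Box$

\medskip
Let $\Lambda_J\subset K[t,h_J]$ be the multiplicative set generated by $K^*$ and the polynomials
$$at-c,\qquad at-h_k-c\qquad(k\in J,\ \ a,c\in\Z,\ \ a\neq0).$$
It is stable under integer shifts of all the variables. So the $\Lambda_J$-torsion elements of an $(\mA_1,\CA_J)$-bimodule $N$ form a sub-bimodule $N_0$.

\begin{lemma}\label{linear}
If $N$ is projective and $N/N_0$ is finitely generated as right $\CA_J$-modules, then $N=N_0$.
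\end{lemma}

{\it Proof}. By Lemma \ref{hall}, a nonzero polynomial $f$ kills a finite generating set of $N/N_0$. So each element of $N$ is killed by a product of translates of $f$ and an element of $\Lambda_J$. It suffices to show that every irreducible polynomial $\rho\notin\Lambda_J$ acts injectively on $N$.

Suppose that $\rho v=0$ with $v\neq0$. Since $N$ is torsion free over $K[h_J]$, we have $\rho\notin K[h_J]$. Moreover, the annihilator of $v$ is $(\rho)$, because every larger ideal contains a nonzero element of $K[h_J]$. Hence $\rho$ divides a translate of $f$. The same applies to $\rho(t-d,h)$ for all $d\in\N$, as this polynomial kills $x^dv\neq0$. Since $f$ has finitely many irreducible factors, $\rho(t+d,h+\beta)$ is proportional to $\rho(t,h)$ for some $d>0$ and $\beta\in\Z^J$. Their terms of top degree show that they are equal. In characteristic zero this gives
\begin{equation}\label{cyl}
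\rho(t,h)=\rho(0,\,h-t\beta/d).
\end{equation}
In particular, $\rho(0,h)$ is irreducible.

We claim that $\rho(-j,h)\in\CL_J^*$ for all $j\in\N$. The subspace $W'=K(h_J)[t]v$ of $N\ot_{\CL_J}K(h_J)$ is finite dimensional. Embed $N$ in a free $\CL_J$-module. Then $W=N\cap W'$ involves only finitely many coordinates, so it is a finitely generated $\CL_J$-module. The operator $t+j$ is bijective on $N$, hence injective and so bijective on $W'$. Thus $(t+j)W=W$. By Nakayama's lemma, $W$ is killed by $1+(t+j)g$ for some $g\in\CL_J[t]$. Since $v\in W$, this element is divisible by $\rho$ in $\CL_J[t]$. Setting $t=-j$ proves the claim.

By the case $j=0$, we may scale $\rho$ so that $\rho(0,h)=h_k+c$ with $k\in J$ and $c\in\Z$. By (\ref{cyl}), $\rho=h_k+c-at$ with $a\neq0$. The case $j=1$ gives $a\in\Z$. So $\rho\in\Lambda_J$, a contradiction. $\Box$

\begin{proposition}\label{torsion}
Every $M\in\CB(1,m)$ is $\Lambda_{[m]}$-torsion.
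\end{proposition}

{\it Proof}. We show by induction on $s$ that $M/M\ga_{m,s}$ is $\Lambda_{[m]}$-torsion. This is trivial for $s=0$. Assume it for $s$. Choose right generators $g_1,\ldots,g_r$ of $M$ and $p\in\Lambda_{[m]}$ with $pg_i\in M\ga_{m,s}$ for all $i$. For $|I|=s$ and $J=CI$, put
$$N=M\ot_{\mA_m}(P_I\ot\CA_J).$$
This is a projective right $\CA_J$-module, generated by the elements $g_i\ot x^\alpha$, $\alpha\in\N^I$. A given element of $\ga_{m,s}$ kills all but finitely many of the $x^\alpha\in P_I\ot\CA_J$. Therefore all but finitely many of the $g_i\ot x^\alpha$ are killed by the polynomial obtained from $p$ by setting $h_k=\alpha_k+1$ for $k\in I$. This polynomial lies in $\Lambda_J$. So $N/N_0$ is finitely generated, and $N$ is $\Lambda_J$-torsion by Lemma \ref{linear}.

The $(\mA_1,\CA_J)$-bimodule $M\ot_{\mA_m}(F_I\ot\CA_J)$ is a direct sum of copies of $N$. By (\ref{layers}), $M\ga_{m,s}/M\ga_{m,s+1}$ is $\Lambda_{[m]}$-torsion, and the induction step follows. $\Box$

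\medskip
Regard $M\in\CB(1,m)$ as a direct summand of the right module $\mA_m^r$. Then Lemma \ref{div} applies to the coordinates of elements of $M$. Let $V=M\ot_{\mA_m}P_m\subseteq P_m^r$, a left $\mA_1$-module, and write $g*x^\alpha$ for $g\ot x^\alpha$. An element $g\in M$ is determined by the vectors $g*x^\alpha$. With $\one=(1,\ldots,1)$,
\begin{equation}\label{eval}
(pg)*x^\alpha=p(t,\alpha+\one)(g*x^\alpha),\qquad p\in K[t,h_1,\ldots,h_m].
\end{equation}
Let $\CF=\{t-h_k-c\mid k\in[m],\ c\in\Z\}$.

\begin{proposition}\label{weights}
Let $M\in\CB(1,m)$ and $g\in M$.
\begin{enumerate}
\item $V=\bigoplus_{j\geq0}E_{jj}V$. So $t$ is diagonalizable on $V$, with positive integer eigenvalues.
\item For $d\gg0$, the element $q_dg$ is killed by a product of distinct elements of $\CF$.
\item If $(t-h_k-c)g=0$, then $q_{d+c}\,g=g\,q_d(k)$ for $d\gg0$.
\end{enumerate}
\end{proposition}

{\it Proof}. Call $\ell=at-h_k-c$ {\em negligible} if there are infinitely many integers $j>0$ such that $(j+c)/a$ is not an eigenvalue of $t$ on $V$. If such an $\ell$ kills $b\in M$, then the coordinates of $b$ lie in $\gp_k$, by (\ref{eval}) and Lemma \ref{div}.(1). So, for $d\gg0$, the element $b$ is killed by $\prod_{j=1}^d(h_k-j)$, and therefore by $\prod_{j=1}^d(at-c-j)$. It follows that, in any element of $\Lambda_{[m]}$ that kills $g$, a negligible factor can be replaced by an element of $\Lambda_\emptyset$.

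1. The numbers $0,-1,-2,\ldots$ are not eigenvalues, so the factors with $a<0$ are negligible. By Proposition \ref{torsion}, a finite set of right generators $g_i$ of $M$ is then killed by some $p\in\Lambda_{[m]}$ in which every factor $at-h_k-c$ has $a>0$. The vectors $g_i*x^\alpha$ span $V$. They are killed by the polynomials $p(t,\alpha+\one)$, whose roots are rational and bounded below independently of $\alpha$. Thus $V$ is the sum of the generalized eigenspaces of $t$, and the eigenvalues are bounded below. Since $y$ lowers eigenvalues by $1$, it is locally nilpotent. So each $v\in V$ equals $(1-q_d)v=\sum_{j<d}E_{jj}v$ for $d\gg0$.

2. By statement 1, the factors with $a\geq2$ are negligible too. So $g$ is killed by $f(t)p$, where $f\neq0$ and $p$ is a product of elements of $\CF$. All the vectors $(pg)*x^\alpha$ lie in the kernel of $f(t)$, which is killed by $q_d$ for $d\gg0$. Hence $p\,q_dg=0$. Repeated factors of $p$ can be dropped, by (\ref{eval}) and statement 1.

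3. Applied to $x^\alpha$, both sides give $g*x^\alpha$ if $\alpha_k\geq d$, and zero otherwise. $\Box$

\section{Bimodules and difference modules}\label{BIM}

In this section the category $\CB(n,m)$ is determined (Theorem \ref{equiv}). For a left $\mA_n$-module $M$, put $\bM=M/\ga_nM$.

\medskip
{\bf Lifting of homomorphisms}. The map $Y^dfX^d$ in the next proof is a variant of the change of basis used in the proof of \cite[Theorem 7.2]{Aut}.

\begin{lemma}\label{lift}
Let $B$ be an algebra, and let $M,M'$ be $(\mA_n,B)$-bimodules with $M$ finitely generated over $B$.
\begin{enumerate}
\item If $\bM=0$, then $M=0$.
\item If $M$ is projective over $B$, then each bimodule map $\bM\ra\overline{M'}$ is induced by a unique bimodule map $M\ra M'$.
\end{enumerate}
\end{lemma}

{\it Proof}. Put $X=x_1\cdots x_n$ and $Y=y_1\cdots y_n$. Each element of $\ga_n$ is killed on the left by a power of $Y$. So the same holds for each finitely generated $B$-submodule of $\ga_nM$ or $\ga_nM'$. Since $Y^dX^d=1$, statement 1 follows. So does uniqueness in statement 2: a bimodule map $g$ with image in $\ga_nM'$ satisfies $g=Y^dgX^d=0$.

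For existence, lift the given map to a $B$-linear map $f:M\ra M'$. Choose $d$ such that $Y^d(af-fa)=0$ for all $a\in\{y_i,H_i\mid i\in[n]\}$. Then $g=Y^dfX^d$ is another lift, and
$$y_igx_i=Y^dfy_ix_iX^d=g,\qquad H_ig=Y^d(H_i-d)fX^d=Y^df(H_i-d)X^d=gH_i.$$
The element $H_i-1$ is the product of the idempotent $x_iy_i$ and the unit $H_i-1+E_{00}(i)$, which commute. So, on every module, $x_iy_i$ is the projection onto the image of $H_i-1$ along its kernel. Therefore $g$ commutes with $x_iy_i$, and
$$x_ig=x_iy_igx_i=gx_iy_ix_i=gx_i,\qquad gy_i=y_igx_iy_i=y_ix_iy_ig=y_ig.\quad\Box$$

{\bf The decomposition of a bimodule}.

\begin{lemma}\label{split}
If $M\in\CB(1,m)$, then $\bM=\bigoplus_{\ell\in\CF}\ker_{\bM}(\ell)$, and $\ker_{\bM}(\ell)$ is the image of $\ker_M(\ell)$.
\end{lemma}

{\it Proof}. The submodule $FM$ consists of the elements killed by $q_d$ for $d\gg0$. Also, $q_d$ commutes with $t$ and the $h_k$, and it induces the identity on $\bM$. This gives the second statement.

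Let $\ell_1,\ldots,\ell_j\in\CF$ be distinct, with $\ell_1=t-h_k-c$. Put $p=\ell_2\cdots\ell_j$ and $\Delta=p(H_k+c,H_1,\ldots,H_m)$. Up to a nonzero scalar, $\Delta$ is as in Lemma \ref{div}, and $pb=b\Delta$ whenever $\ell_1b=0$.

{\em The sum is direct.} Suppose that $\sum b_i\in FM$ with $\ell_ib_i=0$. After applying some $q_d$, we may assume that $\sum b_i=0$. Applying $p$ gives $b_1\Delta=0$. By Lemma \ref{div}.(2) and Proposition \ref{weights}.(3), $q_{d+c}b_1=b_1q_d(k)=0$ for $d\gg0$. So $b_1\in FM$, and likewise for every $b_i$.

{\em The sum is $\bM$.} By Proposition \ref{weights}.(2), it suffices to show that an element $g$ killed by $\ell_1\cdots\ell_j$ lies in $FM+\sum_i\ker_M(\ell_i)$. We use induction on $j$. Put $g'=pg$, so that $\ell_1g'=0$. If $\Delta*x^\alpha=0$, then $\ell_1(t,\alpha+\one)$ divides $p(t,\alpha+\one)$. In this case $g'*x^\alpha=0$, because $t$ is diagonalizable on $V$.

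By Lemma \ref{div}.(3), $g'q_d(k)=b\Delta$ for some $d$ and $b\in\mA_m^r$. After projecting onto $M$, we may take $b\in M$. Now $(\ell_1b)\Delta=0$, so the coordinates of $\ell_1b$ lie in $\gp_k$. Increasing $d$ and replacing $b$ by $bq_d(k)$, we get $\ell_1b=0$. Then
$$pb=b\Delta=g'q_d(k)=q_{d+c}\,g'=p\,q_{d+c}\,g.$$
The induction hypothesis applies to $q_{d+c}g-b$, and $g\equiv q_{d+c}g$ modulo $FM$. $\Box$

\medskip
{\it Definition}. Let $\pi:[n]\ra[m]$ be a map, and let $t_i$ denote left multiplication by $H_i$. A bimodule $M\in\CB(n,m)$ has {\em type} $\pi$ if all the operators $t_i-h_{\pi(i)}$ are diagonalizable on $M$ with integer eigenvalues.

\begin{theorem}\label{types}
Each $M\in\CB(n,m)$ is a direct sum $\bigoplus_\pi M_\pi$, where $\pi$ runs through the injections $[n]\ra[m]$ and $M_\pi$ has type $\pi$. There are no nonzero maps between bimodules of different types.
\end{theorem}

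{\it Proof}. Let $n=1$, so that a type is an element $k\in[m]$. By Lemma \ref{split}, $\bM$ is the direct sum of the sub-bimodules $\bigoplus_c\ker_{\bM}(t-h_k-c)$, $k\in[m]$. By Lemma \ref{lift}.(2), the bimodules $M$ and $\bM$ have the same endomorphism ring. So this decomposition lifts to $M=\bigoplus M_k$. The sub-bimodule $M_k'=\sum_c\ker_{M_k}(t-h_k-c)$ maps onto $\overline{M_k}$. Lemma \ref{lift}.(1), applied to $M_k/M_k'$, gives $M_k=M_k'$. So $M_k$ has type $k$. A map between bimodules of different types is zero modulo $F$ by Lemma \ref{split}, hence zero by Lemma \ref{lift}.(2).

For general $n$, the last statement of the theorem follows by restriction to one factor $\mA_1(i)$. The decomposition of $M$ with respect to one factor is preserved by the other factors, since they act by bimodule endomorphisms. Treating the factors in turn gives $M=\bigoplus M_\pi$, summed over all maps $\pi$.

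Suppose that $\pi(i)=\pi(j)$ with $i\neq j$. Then $t_i-t_j$ is a diagonalizable endomorphism of the finitely generated right module $M_\pi$, so it has finitely many eigenvalues. But left multiplication by $x_i$ is injective and raises these eigenvalues by $1$. Hence $M_\pi=0$. $\Box$

\medskip
{\bf Difference modules}. For an injection $\pi$ with image $I$, put $C_\pi=\CL_I\ot\mA_{CI}\simeq\CL_n\ot\mA_{m-n}$.

\medskip
{\it Definition}. A {\em difference module} over $C_\pi$ is a finitely generated projective right $C_\pi$-module $N$ with commuting additive bijections $T_1,\ldots,T_n$ such that $T_i(v\,\tau_{\pi(i)}(c))=T_i(v)c$ for $v\in N$ and $c\in C_\pi$. Morphisms are the linear maps commuting with all $T_i$. We denote this category by ${\rm Diff}(C_\pi)$.

\begin{theorem}\label{equiv}
There is an equivalence of categories
$$\CB(n,m)\simeq\prod_{\pi:[n]\hookrightarrow[m]}{\rm Diff}(C_\pi),\qquad M\mapsto(N_\pi),$$
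where $N_\pi=\{v\in\overline{M_\pi}\mid H_iv=vH_{\pi(i)}\ \mbox{for all }i\}$ and $T_i(v)=x_ivx_{\pi(i)}^{-1}$. Moreover, $M/M\ga_m\simeq\bigoplus_\pi N_\pi\ot_{C_\pi}\CA_m$, and every nonzero $M$ is a faithful left $\mA_n$-module.
\end{theorem}

{\it Proof}. By Theorem \ref{types} it suffices to treat one type. After renumbering, $\pi(i)=i$. Write $\mA_m=\mA_n\ot R$ and $C=\CL_n\ot R$.

{\em The functor is fully faithful.} A bimodule $M$ of type $\pi$ is $\Z^n$-graded by the eigenvalues of the $t_i-h_i$. By Proposition \ref{weights}.(3), the graded subspaces $F(i)M$ and $MF(i)$ have the same homogeneous elements. So $\ga_nM=M(\ga_n\ot R)$. Thus $\bM$ is a graded $(\CA_n,\CA_n\ot R)$-bimodule, finitely generated and projective on the right. Let $N$ be its component of degree zero. Since the $x_i$ are invertible in $\CA_n$,
$$\bM=\bigoplus_{\beta\in\Z^n}Nx^\beta=N\ot_C(\CA_n\ot R).$$
This gives the formula for $M/M\ga_m$. The $C$-module $N$ is projective, being a direct summand of $\bM$. It is finitely generated, because generators of $\bM$ can be chosen in degree zero. The left action on $\bM$ is recovered from $H_iv=vH_i$ and $x_iv=T_i(v)x_i$ for $v\in N$. So the maps between the bimodules $\bM$ are exactly the maps between the difference modules $N$. Now apply Lemma \ref{lift}.(2).

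{\em The functor is essentially surjective.} Write a difference module as $N=eC^r$ with $e^2=e\in M_r(C)$. The map $v\mapsto\tau_i(T_iv)$ is a $C$-linear isomorphism $eC^r\ra\tau_i(e)C^r$. It and its inverse are given by matrices $w_i\in\tau_i(e)M_r(C)e$ and $w_i'\in eM_r(C)\tau_i(e)$, and
\begin{equation}\label{coc}
w_i'w_i=e,\qquad w_iw_i'=\tau_i(e),\qquad\tau_j(w_i)w_j=\tau_i(w_j)w_i.
\end{equation}
Applying $\tau_j$ to all these matrices gives an isomorphic difference module: by (\ref{coc}), $w_j$ is an isomorphism. After sufficiently many such shifts, all the entries lie in the subalgebra $\CL_n^+\ot R$ of $\mA_m$. We claim that there is then a homomorphism
\begin{equation}\label{std}
\mA_n\ra eM_r(\mA_m)e,\qquad x_i\mapsto x_iw_i,\quad y_i\mapsto w_i'y_i,\quad H_i^{\pm1}\mapsto H_i^{\pm1}e.
\end{equation}
The target acts faithfully on $U=e(P_n\ot R)^r=\bigoplus_{\alpha\in\N^n}U_\alpha$, where $U_\alpha=e(x^\alpha\ot R^r)$. Let $\varepsilon_i$ be the standard basis vectors of $\Z^n$. By (\ref{coc}), the operators $x_iw_i$ commute and map $U_\alpha$ bijectively onto $U_{\alpha+\varepsilon_i}$, with inverse $w_i'y_i$. Also $w_i'y_i$ kills $U_\alpha$ if $\alpha_i=0$, and $H_i$ acts on $U_\alpha$ as $\alpha_i+1$. These bijections identify $U$ with $P_n\ot U_0$ in such a way that the operators in (\ref{std}) become $x_i\ot1$, $y_i\ot1$, $H_i^{\pm1}\ot1$. This proves the claim, and shows that (\ref{std}) is injective if $e\neq0$.

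On the resulting bimodule $e\mA_m^r$, the operator $t_i-h_i$ is the commutator with $H_i$. So this bimodule has type $\pi$, and its difference module is $N$. $\Box$

\section{The homomorphisms of the Jacobian algebras}\label{HOM}

In this section we apply Theorem \ref{equiv} to homomorphisms. A homomorphism $\phi:\mA_n\ra M_r(\mA_m)$, not necessarily unital, makes $M(\phi)=\phi(1)\mA_m^r$ an object of $\CB(n,m)$. Two unital homomorphisms are conjugate under $\GL_r(\mA_m)$ iff their bimodules are isomorphic.

\begin{theorem}\label{homs}
Let $n,m,r\geq1$.
\begin{enumerate}
\item The $\GL_r(\mA_m)$-conjugacy classes of homomorphisms $\mA_n\ra M_r(\mA_m)$ correspond bijectively to the isomorphism classes of families $(N_\pi)_{\pi:[n]\hookrightarrow[m]}$, $N_\pi\in{\rm Diff}(C_\pi)$, with $\bigoplus_\pi N_\pi\ot_{C_\pi}\CA_m\simeq\CA_m^r$ as right modules.
\item A nonzero, not necessarily unital, homomorphism $\mA_n\ra M_r(\mA_m)$ exists iff $n\leq m$. Every such homomorphism is injective.
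\end{enumerate}
\end{theorem}

{\it Proof}. 1. The bimodules of unital homomorphisms are those that are free of rank $r$ on the right. Apply Theorem \ref{equiv} and Proposition \ref{free}.

2. If $n\leq m$, then $\mA_n\subseteq\mA_m$. The rest is Theorem \ref{equiv} applied to $M(\phi)\neq0$. $\Box$

\medskip
When $m=n$, we have $C_\pi=\CL_n$. By a theorem of Gabber \cite{Gab} (see also \cite[Proposition 3.2]{Kes}), finitely generated projective modules over $K[H_1,\ldots,H_n,(f_1\cdots f_n)^{-1}]$, where $0\neq f_i\in K[H_i]$, are free. The same follows for the direct limit $\CL_n$. In rank one, which is all that Corollaries \ref{endo} and \ref{pic} need, this is just unique factorization.

\begin{theorem}\label{square}
Every homomorphism $\mA_n\ra M_r(\mA_n)$ is conjugate under $\GL_r(\mA_n)$ to
$$\bigoplus_{\pi\in S_n}\pi\mu_{w(\pi)}.$$
Here $\pi$ acts on matrices entrywise, $w(\pi)$ is a cocycle in $\GL_{r_\pi}(\CL_n^+)$, $r_\pi\geq0$ and $\sum r_\pi=r$. The numbers $r_\pi$ and the equivalence classes of the $w(\pi)$ are a complete set of invariants, and all equivalence classes occur.
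\end{theorem}

{\it Proof}. Each $N_\pi$ is free, say of rank $r_\pi$. So we can take $e=1$ in (\ref{coc}), and (\ref{std}) becomes $\mu_w$. Undoing the renumbering of the variables gives $\pi\mu_w$. A change of basis in $N_\pi$ replaces the cocycle by an equivalent one. The result now follows from Theorem \ref{homs}.(1). $\Box$

\medskip
{\bf The endomorphisms}. Let $r=1$. The image of $\mu_w$ contains $\CL_n^+$, hence the $w_i^{\pm1}$, hence the $x_i$ and $y_i$. So $\mu_w$ is an automorphism.

For $i\neq j$, the left side of the equality $\tau_j(w_i)/w_i=\tau_i(w_j)/w_j$ is a ratio of monic polynomials in $H_j$, and the right side is a ratio of monic polynomials in $H_i$. So both sides equal $1$, and $w_i$ depends only on $H_i$. Equivalence multiplies $w_i$ by an arbitrary product of the elements $\big(\frac{H_i+c+1}{H_i+c}\big)^{\pm1}$, $c\in\Z$. Thus every class contains exactly one cocycle $(\lambda_iH_i^{\alpha_i})$. This recovers (\ref{Bav}).

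\begin{corollary}\label{endo}
\begin{enumerate}
\item Every endomorphism of $\mA_n$ is an automorphism:
$$\End_{K-{\rm alg}}(\mA_n)=\mG_n=S_n\ltimes(\mT^n\times\Xi_n)\ltimes\Inn(\mA_n).$$
\item Every endomorphism of an algebra $B$ that is Morita equivalent to $\mA_n$ over $K$ is an automorphism.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. By Theorem \ref{square}, an endomorphism is conjugate to an automorphism $\pi\mu_w$.

2. For a finitely generated projective right $\mA_n$-module $Q$, let $\rk(Q)$ be the rank of $Q/Q\ga_n$ over the domain $\CA_n$. Since $Q$ is stably free,
\begin{equation}\label{rank}
\rk(Q\ot_{\mA_n}M)=\rk(Q)\,\rk(M),\qquad M\in\CB(n,n).
\end{equation}
By Theorem \ref{equiv}, $\rk(M)$ is the sum of the ranks of the $N_\pi$. So a bimodule of rank one is isomorphic to $M(\pi\mu_w)$ for an automorphism $\pi\mu_w$, and it is invertible.

Write $B=\End(Q)$ for a progenerator $Q$; then $\rk(Q)>0$. Let $\phi$ be an endomorphism of $B$, and let ${}_\phi Q$ be $Q$ with the left action twisted by $\phi$. The bimodule $M=\Hom_{\mA_n}(Q,\mA_n)\ot_B{}_\phi Q$ lies in $\CB(n,n)$, and $Q\ot_{\mA_n}M\simeq{}_\phi Q$. By (\ref{rank}), $\rk(M)=1$. So ${}_\phi Q$ is an invertible bimodule, and therefore $\phi:B\ra\End(Q)$ is bijective. $\Box$

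\medskip
{\it Remark}. The corollary fails for the factor algebra $\CA_n$. The map $x_1\mapsto x_1^2$, $H_1\mapsto H_1/2$, fixing the other generators, is an endomorphism that is not onto. A similar example is given in \cite{Dix}.

\medskip
{\bf The Picard groups}. Let ${\rm Pic}(A)$ be the group of isomorphism classes of invertible $A$-bimodules. Let ${\rm DPic}(A)$ be the corresponding group of two-sided tilting complexes; these are perfect on both sides \cite{Yek}. The second half of the next proof follows the method used for local and for simple rings in \cite{Yek,YZ}.

\begin{corollary}\label{pic}
${\rm Pic}(\mA_n)\simeq S_n\ltimes(\mT^n\times\Xi_n)$ and ${\rm DPic}(\mA_n)\simeq\Z\times{\rm Pic}(\mA_n)$.
\end{corollary}

{\it Proof}. An invertible bimodule lies in $\CB(n,n)$ and has rank one by (\ref{rank}). So it comes from an automorphism, and ${\rm Pic}(\mA_n)\simeq\mG_n/\Inn(\mA_n)$.

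Let $X,X'$ be mutually inverse tilting complexes. Let $M,M'$ be their highest nonzero cohomology bimodules, in degrees $d,d'$. They are finitely generated on both sides. By Lemma \ref{lift}.(1), $\bM$ is a nonzero Noetherian left $\CA_n$-module. Right multiplication by $x_i$ is surjective on it, hence injective. So $\bM E_{00}(i)=0$, and $\bM$ is an $\CA_n$-bimodule. It is not torsion on either side, since otherwise finite generation on the other side would give it a nonzero annihilator in the simple algebra $\CA_n$. The same holds for $\overline{M'}$.

Passing to the skew field of fractions shows that the tensor product of two non-torsion elements is nonzero in $\bM\ot_{\CA_n}\overline{M'}$. Thus $M\ot_{\mA_n}M'\neq0$. This is the cohomology of $X\ot^{\bf L}X'\simeq\mA_n$ in degree $d+d'$. So $d+d'=0$, and after a shift $d=d'=0$. Now the equivalence $X\ot^{\bf L}-$ and its inverse both preserve the complexes with cohomology in degrees $\leq0$. Hence they preserve the standard $t$-structure, and $X\simeq M$ is an invertible bimodule. $\Box$

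\section{Generators for the group $\mG_n$}\label{GEN}

In this section we describe the groups $\Gamma_s=(1+\ga_{n,s})^*$ of units congruent to $1$ modulo $\ga_{n,s}$, $s\geq1$, and deduce generators for $\mG_n$. By \cite[Theorem 7.2, Corollary 7.4]{Aut},
\begin{equation}\label{can}
\mG_n=\big(S_n\ltimes(\mT^n\times\mU_n)\big)\ltimes\Gamma_1,
\end{equation}
where $\Gamma_1$ is embedded by $u\mapsto\omega_u$ and $\mU_n=\mU_1^n$. The group $\mU_1\simeq\Z^{(\Z)}$ consists of the automorphisms $x\mapsto xw$, $y\mapsto w^{-1}y$, $H\mapsto H$, with $w$ in the group generated by the units $H+j$ $(j\geq0)$ and $H-j+E_{j-1,j-1}$ $(j\geq1)$. The filtration by the $\Gamma_s$, the elements $\theta_{ij}$ and the use of indices below are adapted from Bavula's treatment of $\mS_n$ in \cite{Sn,K1}.

\medskip
{\bf The elementary subgroup $\CE_n$}. For $I\neq\emptyset$ we have $F_I\ot\mA_{CI}=M_\infty(\mA_{CI})$. Let $E(I)$ be the subgroup of $(1+F_I\ot\mA_{CI})^*=\GL_\infty(\mA_{CI})$ generated by the elementary matrices. By Whitehead's lemma, it is perfect and equals the commutant. So $E(I)\subseteq E(i)$ for $i\in I$. Put
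$$\CE_n=\langle E(1),\ldots,E(n)\rangle=\langle1+aE_{kl}(i)\mid i\in[n],\ k\neq l,\ a\in\mA_{Ci}\rangle.$$
For $a\in\mA_{CI}$, let $D_I(a)=1+(a-1)\prod_{i\in I}E_{00}(i)$. The map $D_I$ is multiplicative, and $D_I\circ D_J=D_{I\cup J}$ for disjoint sets $I,J$. For $i\neq j$, put
$$\theta_{ij}=D_i(y_j)D_j(x_i),\qquad\theta=\theta_{12}.$$
On $K[x_i,x_j]$, this operator sends $x_i^k\mapsto x_i^{k+1}$ and $x_j^{k+1}\mapsto x_j^k$ for $k\geq0$, and fixes the other monomials. So $\theta_{ij}\in\Gamma_1$ and $\theta_{ij}^{-1}=\theta_{ji}$.

\begin{lemma}\label{elem}
The group $\CE_n$ contains $D_I(a)$ for $|I|\geq2$ and $a\in\mA_{CI}^*$. It also contains $D_I(\theta_{ij})$ for $|I|\geq1$ and $i,j\notin I$.
\end{lemma}

{\it Proof}. For a unit $c$ of $\mA_{Ck}$, we have $D_k(c)\in E(k)$ iff $c$ is trivial in $\rK_1(\mA_{Ck})$. So it suffices to show that $\theta_{ij}$, and $D_i(b)$ for a unit $b$ not involving the $i$th and $k$th variables, are trivial there. For $\theta_{ij}$ this also follows from \cite{K1}. Write $e_i=E_{00}(i)$ and
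$$A=\begin{pmatrix}x_i&e_i&0\\0&y_i&0\\0&0&1\end{pmatrix},\qquad B=\begin{pmatrix}x_j&0&e_j\\0&1&0\\0&0&y_j\end{pmatrix}.$$
These matrices are invertible: the inverse is obtained by transposing and exchanging $x$ with $y$. We have
$$A\,{\rm diag}(b,1,1)A^{-1}={\rm diag}(bD_i(b)^{-1},1,1),\qquad AB={\rm diag}(\theta_{ij},1,1)\,BA.$$
The second equality holds because $\theta_{ij}x_ix_j=x_ix_j$, $\theta_{ij}x_je_i=e_i$ and $\theta_{ij}e_j=x_ie_j$. The lemma follows. $\Box$

\medskip
{\bf The determinants $\delta_I$}. By (\ref{layers}), reduction modulo $\ga_{n,s+1}$ gives a homomorphism $\Gamma_s\ra\prod_{|I|=s}\GL_\infty(\CA_{CI})$ with kernel $\Gamma_{s+1}$. For $u\in\Gamma_s$, let $\delta_I(u)\in\rK_1(\CA_{CI})$ be the class of the $I$th component. By Lemma \ref{K01}, it is represented by a unique monomial $\lambda_IH^{\alpha(I)}x^{\beta(I)}$. For $j\notin I$, let $\deg_{I,j}(u)$ be the exponent of $x_j$ in this monomial. Elementary matrices lift from $\CA_{CI}$ to $\mA_{CI}$, so
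\begin{equation}\label{cong}
u\equiv e\prod_{|I|=s}D_I\big(\lambda_IH^{\alpha(I)}v_{\beta(I)}\big)\mod\ga_{n,s+1}\qquad\mbox{for some }e\in\CE_n.
\end{equation}

\begin{lemma}\label{index}
If $u\in\Gamma_s$, $L\subseteq[n]$ and $|L|=s+1$, then $\sum_{j\in L}\deg_{L\setminus j,\,j}(u)=0$.
\end{lemma}

{\it Proof}. Let $Q$ be the skew field of fractions of $\CA_{CL}$. The algebra $\mA_n$ acts on the right $Q$-space $P_L\ot Q$, and $\ga_{n,s+1}$ acts by operators of finite rank. For $|I|=s$ and $j\notin I$, the operators $D_I(x_j)$ and $D_I(y_j)$ are bijective unless $L=I\cup j$. In that case they are Fredholm of index $-1$ and $1$ respectively. The index is additive on products and is unchanged by perturbations of finite rank. By (\ref{cong}), the sum in the lemma is minus the index of $u$, and $u$ is invertible. $\Box$

\begin{theorem}\label{units}
Fix an order of the pairs $i<j$. Each element of $(1+\ga_n)^*$ is a unique product
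$$\prod_{i<j}\theta_{ij}^{k_{ij}}\cdot\prod_{i=1}^nD_i\Big(\lambda_i\prod_{j\neq i}H_j^{l_{ij}}\Big)\cdot e,\qquad k_{ij},l_{ij}\in\Z,\quad\lambda_i\in K^*,\quad e\in\CE_n.$$
The commutant of $(1+\ga_n)^*$ is $\CE_n$, and $(1+\ga_n)^*/\CE_n\simeq K^{*n}\times\Z^{3n(n-1)/2}$.
\end{theorem}

{\it Proof}. Let $|L|=s+1$ and let $i,j\in L$ be distinct. The element
$$D_{L\setminus\{i,j\}}(\theta_{ij})=D_{L\setminus j}(y_j)\,D_{L\setminus i}(x_i)\in\Gamma_s$$
has $\deg_{L\setminus i,\,i}=1$ and $\deg_{L\setminus j,\,j}=-1$, and its other degrees vanish. By Lemma \ref{index}, multiplying any $u\in\Gamma_s$ by suitable elements of this kind makes all its degrees zero. By (\ref{cong}), $u$ therefore lies in the group generated by these elements, the $D_I(\lambda H^\alpha)$ with $|I|=s$, $\CE_n$ and $\Gamma_{s+1}$. By Lemma \ref{elem} and downward induction from $\Gamma_{n+1}=\{1\}$, we get $\Gamma_2\subseteq\CE_n$.

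Now (\ref{cong}) shows that the kernel of $(\delta_1,\ldots,\delta_n):\Gamma_1\ra\prod_i\rK_1(\CA_{Ci})$ is $\CE_n$. By Lemma \ref{index}, the image lies in the subgroup defined by the equations $\deg_{i,j}+\deg_{j,i}=0$. By Lemma \ref{K01}, the products in the theorem with $e=1$ map bijectively onto this subgroup. This gives the normal form and the factor group. The factor group is abelian and $\CE_n$ is perfect, so $\CE_n$ is the commutant. $\Box$

\medskip
Together, Corollary \ref{endo}, (\ref{can}) and Theorem \ref{units} give a normal form for every endomorphism of $\mA_n$. In the last theorem, $\mG_1$ acts on the first tensor factor of $\mA_n$. Its generators are listed in \cite[Theorem 5.7]{Aut}.

\begin{theorem}\label{gens}
Let $n\geq2$.
\begin{enumerate}
\item The group $\mG_n$ is generated by $S_n$, $\mG_1$ and $\omega_\theta$.
\item $\mG_n/[\mG_n,\mG_n]\simeq(\Z/2\Z)^2\times K^*\times\Z^{(\Z)}$.
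\item The subgroup generated by $S_n$ and $\mG_1$ does not contain $\omega_\theta$.
\end{enumerate}
\end{theorem}

{\it Proof}. An element $\sigma$ of $\mT^n\times\mU_n$ has the form $x_i\mapsto x_iw_i$, $y_i\mapsto w_i^{-1}y_i$ with $w_i\in\mD_1(i)^*$. It fixes all $H_i$ and $E_{00}(i)$, and
\begin{equation}\label{act}
\sigma(\theta_{ij})=D_i(w_j^{-1})\,\theta_{ij}\,D_j(w_i).
\end{equation}

1. Let $G=\langle S_n,\mG_1,\omega_\theta\rangle$. It contains the automorphisms of each tensor factor, in particular $\mT^n\times\mU_n$. The subgroup $U=\{u\in\Gamma_1\mid\omega_u\in G\}$ is $G$-invariant, and it contains all $\theta_{ij}$ and all $(1+F(i))^*$. By (\ref{act}), it contains all $D_j(\lambda)$ and $D_j(H_i)$, $i\neq j$. By (\ref{can}) and Theorem \ref{units}, it remains to prove that $E(1)\subseteq U$.

Let $R=\{a\in\mA_{C1}\mid1+aE_{kl}(1)\in U\}$, where $k\neq l$. Conjugation by permutation matrices shows that $R$ does not depend on $k,l$. It contains $K$ and is closed under addition. It is closed under multiplication, since the group commutator of $1+aE_{01}(1)$ and $1+bE_{12}(1)$ is $1+abE_{02}(1)$. So $R$ is a subalgebra. It is invariant under the permutations of $2,\ldots,n$ and under the automorphisms of $\mA_1(2)$.

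Conjugating $1+E_{01}(1)$ by $D_1(H_2^{\pm1})$ shows that $H_2^{\pm1}\in R$. For $k\neq l$ we have $\omega_{1+E_{kl}(2)}(H_2)-H_2=(l-k)E_{kl}(2)$. Hence $E_{00}(2)=E_{01}(2)E_{10}(2)\in R$. Finally, the action of $\theta$ on monomials gives
\begin{align*}
\theta\,(1+E_{10}(1))\,\theta^{-1}&=\big(1+x_2E_{10}(1)\big)\big(1+E_{00}(2)E_{21}(1)\big),\\
\theta\,(1+E_{01}(1))\,\theta^{-1}&=\big(1+y_2E_{01}(1)\big)\big(1+E_{00}(2)E_{12}(1)\big).
\end{align*}
So $x_2,y_2\in R$. Therefore $R=\mA_{C1}$, as required.

2. Put $W=S_n\ltimes(\mT^n\times\mU_n)$. Its abelianization is $\Z/2\Z\times K^*\times\Z^{(\Z)}$. By (\ref{can}), we must show that the group of $W$-coinvariants of $\Gamma_1/\CE_n$ has order $2$. In this group, $D_j(\lambda)$ and $D_j(H_i)$ are trivial by (\ref{act}). All the $\theta_{ij}$ have the same image, and $\theta_{21}=\theta_{12}^{-1}$. So the order is at most $2$.

Consider the homomorphism
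$$\chi:\Gamma_1\ra\Z/2\Z,\qquad u\mapsto\sum_{i<j}\deg_{i,j}(u)\mod2.$$
It equals $1$ on every $\theta_{ij}$, $i\neq j$. It vanishes on $\CE_n$ and on every $D_j(w)$ with $w\in\mD_1(i)^*$, $i\neq j$. By (\ref{act}) and Theorem \ref{units}, $\chi$ is $W$-invariant. So the order is exactly $2$.

3. Extend $\chi$ to $\mG_n$ by $\chi(W)=0$. It vanishes on $S_n$ and on $\mG_1=(\mT^1\times\mU_1)\ltimes(1+F)^*$, but not on $\omega_\theta$. $\Box$

\medskip
{\it Remark}. Since $\theta\in\mS_n$, the character $\chi$ is nontrivial on the inner automorphisms of $\mS_n$ for every $n\geq2$. The abelianization of the group of automorphisms of $\mS_n$ stated in \cite{Sn} includes such a character only for $n=2$, so it lacks a factor $\Z/2\Z$ for $n>2$. That statement is not used here.

\small
\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, {\em Algebraic K-theory}, Benjamin, New York, 1968.

\bibitem{Jac} V. V. Bavula, The Jacobian algebras, {\em J. Pure Appl. Algebra} {\bf 213} (2009), 664--685; arXiv:0706.0721.

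\bibitem{Aut} V. V. Bavula, The group of automorphisms of the Jacobian algebra $\mA_n$, arXiv:0910.0999.

\bibitem{Sn} V. V. Bavula, The group of automorphisms of the algebra of one-sided inverses of a polynomial algebra, II, arXiv:0906.3733.

\bibitem{K1} V. V. Bavula, The group $\rK_1(\mS_n)$ of the algebra of one-sided inverses of a polynomial algebra, arXiv:1005.3550.

\bibitem{Dix} V. V. Bavula, An analogue of the Conjecture of Dixmier is true for the algebra of polynomial integro-differential operators, arXiv:1011.3009.

\bibitem{FH} F. T. Farrell and W.-C. Hsiang, A formula for $K_1R_\alpha[T]$, in: {\em Applications of Categorical Algebra}, Proc. Sympos. Pure Math. {\bf 17}, Amer. Math. Soc., 1970, 192--218.

\bibitem{Gab} O. Gabber, On purity theorems for vector bundles, {\em Int. Math. Res. Not.} (2002), no. 15, 783--788.

\bibitem{Hall} P. Hall, On the finiteness of certain soluble groups, {\em Proc. London Math. Soc.} (3) {\bf 9} (1959), 595--622.

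\bibitem{Kes} M. K. Keshari, Cancellation of projective modules over non-Noetherian rings, arXiv:1212.6860.

\bibitem{Qui} D. Quillen, On the endomorphism ring of a simple module over an enveloping algebra, {\em Proc. Amer. Math. Soc.} {\bf 21} (1969), 171--172.

\bibitem{Yek} A. Yekutieli, Dualizing complexes, Morita equivalence and the derived Picard group of a ring, {\em J. London Math. Soc.} {\bf 60} (1999), 723--746; arXiv:math/9810134.

\bibitem{YZ} A. Yekutieli and J. J. Zhang, Dualizing complexes and tilting complexes over simple rings, arXiv:math/0110008.

\end{thebibliography}

\end{document}
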